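\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Critical factorisations and $N$-Koszul algebras with one relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berger characterised the $N$-Koszul algebras having one homogeneous relation by means of Gerasimov's distributivity theorem. We give a short self-contained proof of his criterion, over any field, in which distributivity plays no part. The relation is read as a word in its irreducible factors, and this word is cut at a critical point next to a factor of largest degree. The rest is a count of dimensions.
\end{abstract}

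\section{Introduction}

The homology of an algebra defined by one monomial is governed by the ways in which this monomial overlaps itself. Berger~\cite{Be2} showed that, as regards the $N$-Koszul property, the same is true of an arbitrary homogeneous relation. Let $T=T(V)$ be the tensor algebra of a vector space $V$. We say that a nonzero $f\in V^{\otimes N}$ is \emph{unbordered} if there is no homogeneous $h$ with $0<\deg h<N$ and $f\in hT\cap Th$. Berger's criterion is the equivalence of (i) and (ii) below, and (iii) is an explicit form of (ii).

\begin{theorem}\label{main}
Let $k$ be any field, $V$ any $k$-vector space and $N\geq 2$. Let $f\in V^{\otimes N}$ be nonzero, and set $R=kf$ and $A=T/TfT$. The following are equivalent.

\emph{(i)} $A$ is $N$-Koszul.

\emph{(ii)} $(R\otimes V^{\otimes m})\cap(V^{\otimes m}\otimes R)\subseteq V^{\otimes(m-1)}\otimes R\otimes V$ for $2\leq m\leq N-1$.

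\emph{(iii)} Either $f$ is unbordered, or $R=kx^N$ for some $x\in V$.

\noindent In particular, $A$ is always Koszul if $N=2$.
\end{theorem}

The proof in~\cite{Be2} rests on two results. The first is the description in~\cite{Be1} of the $N$-Koszul algebras among the distributive ones. The second, which holds the real difficulty, is Gerasimov's theorem~\cite{Ge} that the subspaces $V^{\otimes i}\otimes R\otimes V^{\otimes j}$ of a given tensor power generate a distributive lattice. Its original proof takes some fifty pages, and the alternative proof in~\cite{Be2} is limited to $N=2$. We use neither result. In Section 2, Theorem~\ref{main} is reduced in a few lines to the following statement.

\begin{theorem}\label{hilb}
If $\dim V=\nu$ is finite and $f$ is unbordered, then
\[
\dim A_n=\nu\dim A_{n-1}-\dim A_{n-N}\qquad(n\geq 1).
\]
In other words, the Hilbert series of $A$ is $(1-\nu t+t^N)^{-1}$.
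\end{theorem}

This formula is not new. The Hilbert series of algebras with one relation were studied by Backelin~\cite{Ba}, using Gerasimov's theorem, and by Dicks. The work of Dicks is the closest to ours. In~\cite{Di1} he analyses homogeneous equations $\sum a_ib_ic_i=0$ in a free algebra, by reductions to special types which he calls chains of atoms and staircases, and in~\cite{Di2} he applies the outcome to the cohomology of one-relator algebras. Let us add that Marcos and Volkov~\cite{MV} recovered Berger's criterion within their theory of homogeneous triples. What we offer is a direct proof of Theorem~\ref{hilb}, which has two ingredients.

The first one, in Section 3, is combinatorial. The critical factorisation theorem of C\'esari, Vincent and Duval~\cite{CV,Du} provides a cut in an unbordered word at which no short repetition is centred. We need to place this cut next to a prescribed letter. For this we adapt the maximal suffix argument of Crochemore and Perrin~\cite{CP} (see also~\cite{HN}).

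The second one, in Section 4, is an inequality for the Euler characteristic which appears in Lewin's Schreier formula~\cite{Le}. It concerns relations ending in staggered irreducible factors, and so is akin to the chains of atoms of~\cite{Di1}. Our use of ranks and of an extremal place in the relation was also guided by the work of Louder and Wilton on $w$-cycles in free groups~\cite{LW}.

In Section 5, we take a linear dependence between shifted copies of $f$ and kill its terms one at a time, from left to right. The two ingredients guarantee that killing a term spares the next one, and this leads to a contradiction. All the results that we use are proved in the text.

\section{Reduction to unbordered relations}

We keep the notation of Theorem~\ref{main}. We set $T_n=V^{\otimes n}$ and $I=TfT$, and we usually omit tensor signs inside $T$. We begin with a classical fact (see~\cite{Co}).

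\begin{lemma}\label{levi}
Let $a,b,a',b'\in T$ be nonzero and homogeneous, with $ab=a'b'$ and $\deg a\leq\deg a'$. Then $a'=ah$ and $b=hb'$ for some homogeneous $h$.
\end{lemma}

\begin{proof}
Choose a linear form $\varphi$ on $T_{\deg b'}$ with $\varphi(b')=1$. Applying $\mathrm{id}\otimes\varphi$ to the equality gives $a'=ah$, where $h=(\mathrm{id}\otimes\varphi)(b)$. Then $ab=ahb'$, whence $b=hb'$.
\end{proof}

An \emph{atom} is a nonzero homogeneous element of positive degree which is not a product of two such elements. By Lemma~\ref{levi}, every nonzero homogeneous element is uniquely a product of atoms, up to scalars. Taken up to a scalar, it will be regarded as a \emph{word} whose letters are atoms. Thus $h$ is a prefix of $g$ if $g\in hT$, and a suffix of $g$ if $g\in Th$.

Let us recall the definition of $N$-Koszul algebras~\cite{Be1}. Set $W_m=\bigcap_{i+N+j=m}T_iRT_j$, so that $W_m=T_m$ for $m<N$. The Koszul complex has terms
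\[
K_{2i}=A\otimes W_{Ni},\qquad K_{2i+1}=A\otimes W_{Ni+1}\qquad(i\geq0),
\]
and its differential $\delta_i:K_i\to K_{i-1}$ multiplies the leftmost tensor factors of $W$ into $A$. The algebra $A$ is \emph{$N$-Koszul} if this complex is exact at $K_i$ for all $i>0$. Identifying $K_1$ with $TV/IV$, we see that $\delta_2(a\otimes f)$ is the class of $af$. Since $I=IV+Tf$, the sequence
\begin{equation}\label{start}
A_{n-N}\otimes R\stackrel{\delta_2}{\longrightarrow}A_{n-1}\otimes V\stackrel{\delta_1}{\longrightarrow}A_n\longrightarrow0
\end{equation}
is exact for every $n\geq1$. In particular, the complex is always exact at $K_1$.

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{hilb}]
Note first that if $W_{N+1}=RV\cap VR$ is nonzero, then $xf=fy$ for some nonzero $x,y\in V$. Comparing the atoms on both sides, we get $R=kx^N$.

(i)$\Rightarrow$(ii). Let $2\leq m\leq N-1$, and let $a\in T_m$ satisfy $af\in RT_m$. Then $af\in IV$, so $a\otimes f$ lies in $\ker\delta_2$, and hence in $\delta_3(A_{m-1}\otimes W_{N+1})$. As $A$ and $T$ agree in degrees $\leq m$, this says that $af\in T_{m-1}W_{N+1}\subseteq T_{m-1}RV$.

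(ii)$\Rightarrow$(iii). We may assume that $RV\cap VR=0$. By (ii) and induction on $m$,
\[
RT_m\cap T_mR\subseteq(RT_{m-1}\cap T_{m-1}R)V=0\qquad(2\leq m\leq N-1).
\]
An equality $f=hg=g'h$ with $0<\deg h<N$ would give $fg=g'f\neq0$ with $0<\deg g<N$. So $f$ is unbordered.

(iii)$\Rightarrow$(i). Suppose that $R=kx^N$, and extend $x$ to a basis of $V$. Then $W_m=kx^m$ for $m\geq N$, so $K_i\cong A$ for $i\geq2$. The map $\delta_2$ becomes $a\mapsto ax^{N-1}\otimes x$, and $\delta_3,\delta_4,\ldots$ become the right multiplications by $x$ and $x^{N-1}$ alternately. The monomials not containing $x^N$ form a basis of $A$, so these two multiplications have kernels $Ax^{N-1}$ and $Ax$ respectively. Hence $A$ is $N$-Koszul.

Suppose that $f$ is unbordered. Then $W_{N+1}=0$ by our first remark, so $K_i=0$ for $i\geq3$, and we only have to show that $\delta_2$ is injective. This means that $af\in IV$ implies $a\in I$. An expression of $af$ as an element of $IV$ involves finitely many vectors, so we may assume that $V$ is finite-dimensional. Injectivity then follows from Theorem~\ref{hilb} by counting dimensions in (\ref{start}).
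\end{proof}

\section{Critical factorisations}

Two words are \emph{prefix-comparable} if one of them is a prefix of the other. \emph{Suffix-comparable} words are defined in the same way.

\begin{definition}
A local period of a factorisation $f=uv$ is a word $w$ with $0<\deg w<N$ which is suffix-comparable with $u$ and prefix-comparable with $v$. The factorisation is critical if it has no local period.
\end{definition}

\begin{proposition}\label{cft}
Assume that $f$ is unbordered, and let $p$ be an atom occurring in $f$. Then there is a critical factorisation $f=uv$ such that $v$ begins with $p$ or $u$ ends with $p$.
\end{proposition}

\begin{proof}
If $f=p$, take $u=1$. Otherwise $f$, being unbordered, contains an atom other than $p$. Let $ga$ be the shortest prefix of $f$ which occurs only once in $f$, where $a$ is an atom. Then \emph{$gb$ occurs in $f$ for some atom $b\neq a$}. This is clear if $g$ is empty. If not, $g$ has a second occurrence, which is neither at the end of $f$ nor followed by $a$.

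Divide the atoms of $f$ into two classes, $\{p\}$ and the others, and let $S$ be the class containing $a$. A \emph{block} is a word in these atoms whose last letter, and no other, belongs to $S$. Order the atoms so that $a$ is the least. Order the blocks by their number of letters, and lexicographically in case of a tie. An infinite word ending in $a^\infty=aaa\cdots$ is uniquely a sequence of blocks, and we order these infinite words lexicographically as sequences of blocks. For such words $Y,Y'$ and finite words $y,w$, we have:

\smallskip
(a) $yaY<ya'Y'$ for every atom $a'\neq a$, and consequently $ya^\infty\leq yY$;

(b) if $w$ ends with a letter of $S$ and $Y\leq Y'$, then $wY\leq wY'$.

\smallskip\noindent
Indeed, in (a) the displayed $a$ closes its block, while the block containing $a'$ is either longer, or as long and lexicographically greater. In (b), $w$ is a product of blocks.

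Choose the factorisation $f=uv$ for which $Y=va^\infty$ is greatest. The first block of $Y$ is as long as possible. So $v$ begins with a letter outside $S$, and $u$ is empty or ends with a letter of $S$. Moreover $ga$ is a prefix of $u$. Otherwise $g=uy$ and $v$ begins with $ya$, whereas another suffix of $f$ begins with $yb$, contrary to (a). Thus $u$ is nonempty and occurs only once in $f$, and one of the two letters next to the cut is $p$.

Let $w$ be a local period. Suppose first that $w$ is a suffix of $u$. We have $Y\leq wY$. This follows from (a) if $v$ is a prefix of $w$, and from (b) and $v'a^\infty\leq Y$ if $v=wv'$. Since $wv$ is a suffix of $f$, maximality gives $Y=wY$. So $Y$ is periodic, and therefore equal to $a^\infty$. This is impossible, as $Y$ begins outside $S$.

Suppose now that $u$ is a suffix of $w$. Then $w$ is not a prefix of $v$, since $u$ occurs only once in $f$. So $v$ is a prefix of $w$. As $\deg w<\deg u+\deg v$, the prefix $v$ and the suffix $u$ of $w$ overlap in a nonempty word of degree $<N$. This word is both a prefix and a suffix of $f$, a contradiction.
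\end{proof}

\section{Staggered right ideals}

From now on, $V$ has a finite basis $x_1,\ldots,x_\nu$. A homogeneous element $q$ of positive degree is written $q=\sum_\alpha q_\alpha x_\alpha$. Modules are $\mathbb N$-graded right $T$-modules with finite-dimensional components, and submodules and right ideals are graded. For a module $U$, set
\[
\chi_n(U)=\sum_{t=0}^n(\dim U_t-\nu\dim U_{t-1}).
\]
This number is additive on short exact sequences. For a right ideal $J$ it equals $\sum_{t\leq n}\dim(J_t/J_{t-1}V)$, the number of minimal generators of $J$ of degree $\leq n$. Hence, if a homogeneous element $m$ of a module has annihilator $J$, then
\begin{equation}\label{cyclic}
\chi_{\deg m+e}(mT)=1-\chi_e(J)\leq1\qquad(e\geq0).
\end{equation}

\begin{lemma}\label{drop}
Let $q$ be an atom, and let $m$ be a nonzero homogeneous element of a module such that $mq_\alpha=0$ for all $\alpha$. Then $\chi_{\deg m+\deg q-1}(mT)\leq-1$.
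\end{lemma}

\begin{proof}
The annihilator $J$ of $m$ is proper and contains the $q_\alpha$. If $\chi_{\deg q-1}(J)\leq1$, then all the $q_\alpha$ lie in $gT$ for one homogeneous $g\in J$, with $0<\deg g<\deg q$. This gives $q\in gT$, which is impossible for an atom. Now apply (\ref{cyclic}).
\end{proof}

\begin{definition}
A step is a right ideal $EqT$, where $q$ is an atom and $E$ is a subspace of some $T_s$. It starts at $s$ and ends at $s+\deg q$. A staggered right ideal is one given as the sum of a finite, possibly empty, sequence of steps whose starts and ends are both strictly increasing.
\end{definition}

Let $L$ be staggered and $M=T/L$. The kernel of $M_{n-1}\otimes V\to M_n$ is $L_n/L_{n-1}V$. It vanishes unless a step $EqT$ ends at $n$, in which case it consists of the tensors $\sum_\alpha mq_\alpha\otimes x_\alpha$ with $m$ in the image of $E$. In particular, if no step ends after $e$, then
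\begin{equation}\label{free}
L_n=L_e\otimes T_{n-e}\quad\text{and}\quad M_n=M_e\otimes T_{n-e}\qquad(n\geq e).
\end{equation}

\begin{proposition}\label{pos}
Let $L$ be staggered, and let $U$ be a nonzero submodule of $M=T/L$, of lowest degree $t\leq n$. If every step ending at or before $n$ starts before $t$, then $\chi_n(U)\geq1$.
\end{proposition}

\begin{proof}
We use induction on $n$. If $t=n$, then $\chi_n(U)=\dim U_n\geq1$. Assume $t<n$, and let $h$ be the dimension of the kernel of $U_{n-1}\otimes V\to U_n$. Then
\[
\chi_n(U)\geq\chi_{n-1}(U)-h,
\]
which settles the case $h=0$. If $h>0$, a step $EqT$ ends at $n$, and it starts at some $s<t$. Choose $m_1,\ldots,m_h\in M_s$ such that the tensors $\sum_\alpha m_iq_\alpha\otimes x_\alpha$ form a basis of the kernel. The $m_i$ are linearly independent, and all the $m_iq_\alpha$ belong to $U$.

Set $U^i=U+m_1T+\cdots+m_iT$. Since $U$ vanishes in degrees $\leq s$, we have $m_i\notin U^{i-1}$. By Lemma~\ref{drop}, $\chi_{n-1}(U^i/U^{i-1})\leq-1$. The lowest degree of $U^h$ is $s$, and the steps ending before $n$ start before $s$. So the induction hypothesis applies to $U^h$, and
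\[
\chi_n(U)\geq\chi_{n-1}(U)-h\geq\chi_{n-1}(U^h)\geq1.\qedhere
\]
\end{proof}

\begin{corollary}\label{cancel}
Let $L$ be staggered, with all its steps starting before $s$.

\emph{(i)} If $a\in T_t$ with $t\geq s$, and $aw\in L$ for some word $w$, then $a\in L$.

\emph{(ii)} Let $p$ be an atom of degree $d$, and assume that all the steps end before $s+d$. If $a\in T_s\setminus L$ and $r\in T_d$ satisfy $ar\in L+T_sp$, then $r\in kp$.
\end{corollary}

\begin{proof}
Let $m$ be the class of $a$ in $M=T/L$.

(i) By (\ref{cyclic}), $\chi_{t+\deg w}(mT)\leq0$. So $m=0$ by Proposition~\ref{pos}.

(ii) Write $mr=m'p$ with $m'\in M_s$. By (\ref{free}), $mr_\alpha=m'p_\alpha$ for all $\alpha$. If $m'\notin km$, then (\ref{cyclic}), together with Lemma~\ref{drop} applied to $m'$ modulo $mT$, gives $\chi_{s+d-1}(mT+m'T)\leq1-1=0$. This contradicts Proposition~\ref{pos}. So $m'=\lambda m$ for some $\lambda\in k$. Then $m(r-\lambda p)=0$, and $r=\lambda p$ by (i).
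\end{proof}

\section{The Hilbert series for an unbordered relation}

Assume that $f$ is unbordered. Let $p$ be an atom of $f$ of largest degree $d$, and let $f=uv$ be given by Proposition~\ref{cft}. Reversing all tensors preserves atoms, critical factorisations and the dimensions of the $A_n$. So we may assume that \emph{$v$ begins with $p$}. Set $c=\deg u$, and note that $c+d\leq N$.

We say that a right ideal is \emph{adapted to $i$} if it is staggered, and all its steps start before $i+c$ and end before $i+c+d$. The next lemma kills the copy of $f$ at position $i$ without affecting the copy at position $j$.

\begin{lemma}\label{kill}
Let $L$ be adapted to $i$, and let $i<j<i+N$. Then there is a right ideal $L'\supseteq L+T_if$, adapted to $j$, such that $L'\cap T_jf=L\cap T_jf$.
\end{lemma}

\begin{proof}
Set $s=i+c$. Let $z$ be the shortest prefix of $v$ of degree $\geq j-i$, or $z=v$ if there is none. Write $z=pz_1=z_0q$, where $q$ is an atom. Then $\deg z_0<j-i$ and $\deg q\leq d$. So the step $(T_iuz_0)qT$ starts in the interval $[s,j+c)$ and ends in $[s+d,j+c+d)$. Hence
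\[
L'=L+T_iuzT
\]
is adapted to $j$, and it contains $T_if$.

Suppose that $a\in T_j$ satisfies $af\in L'$ and $af\notin L$. Then $au\notin L$, while $au\in L'$ by Corollary~\ref{cancel}(i). So $L$ and $L'$ differ in degree $j+c$, which forces $\deg z\leq j-i$. Thus either $\deg z=j-i$ or $z=v$. In both cases, every word of degree $j-i$ beginning with $z$ is prefix-comparable with $v$. We shall find such a word $w$ which is suffix-comparable with $u$. It will be a local period, contradicting the choice of $u$ and $v$.

Denote classes in $M=T/L$ by a bar. By (\ref{free}), $M_{\geq s+d}=M_{s+d}\otimes T$, and we have
\begin{equation}\label{where}
0\neq\bar au\in M_{s+d}\otimes z_1T.
\end{equation}

\emph{Case $j\geq s+d$.} Choose a linear form $\varphi$ on $M_{s+d}$ such that $a'=(\varphi\otimes\mathrm{id})(\bar a)\in T_{j-s-d}$ is nonzero. By (\ref{where}), $a'u\in z_1T$. The word $w=pa'u$ has degree $j-i$, begins with $z$ and ends with $u$.

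\emph{Case $j<s+d$.} Since $\deg(au)\geq s+\deg z\geq s+d$, we can write $u=u_1ru_2$, where $r$ is an atom and
\[
t:=\deg(au_1)<s+d\leq t+\deg r.
\]
As $\deg r\leq d$, we have $t\geq s$. Consider $L''=L+T_spT$, which is staggered with all steps starting before $s+1$. It contains $L'$, and hence $au$. It does not contain $au_1$, because it agrees with $L$ in degrees $<s+d$. Corollary~\ref{cancel}(i), applied to $L''$, shows first that $t=s$, so that $\deg r=d$, and then that $au_1r\in L''$. By Corollary~\ref{cancel}(ii), applied to $L$, we have $r\in kp$. Finally $\bar au=\bar au_1r\otimes u_2$, so (\ref{where}) gives $u_2\in z_1T$. The word $w=ru_2$ has degree $j-i$, begins with $z$ and is a suffix of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hilb}]
Let $C$ be a graded vector space complement of $I$ in $T$. From $I=TfC+TfI$ and induction on the degree, we obtain
\begin{equation}\label{sum}
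I_n=\sum_{j=0}^{n-N}T_jfC_{n-N-j}.
\end{equation}
It suffices to prove that this sum is direct. For then $\dim I_n=\sum_j\nu^j\dim A_{n-N-j}$, so $\dim I_n-\nu\dim I_{n-1}=\dim A_{n-N}$, which is the required formula.

Suppose that $\sum_jy_j=0$, where the $y_j\in T_jfC_{n-N-j}$ are not all zero. Call an index $i$ \emph{good} if some $L$ adapted to $i$ contains $y_l$ for all $l<i$, but does not contain $y_i$. The first index with $y_i\neq0$ is good, with $L=0$. Let $i$ be the largest good index, and let $L$ be a corresponding right ideal. Since the sum of the $y_l$ is zero, there is a least $j>i$ with $y_j\notin L$.

If $j<i+N$, take $L'$ as in Lemma~\ref{kill}. It contains $y_l$ for all $l<j$. By (\ref{free}),
\[
L'\cap T_jfT=(L'\cap T_jf)T\subseteq L,
\]
so $y_j\notin L'$. Thus $j$ is good, contrary to the choice of $i$.

If $j\geq i+N$, consider the projection of $T_n=T_{i+N}\otimes T_{n-i-N}$ onto $T_{i+N}\otimes C_{n-i-N}$ along $T_{i+N}\otimes I_{n-i-N}$. It fixes $y_i$, it kills $y_l$ for $l\geq j$, and by (\ref{free}) it maps $L_n$ into itself. All the remaining $y_l$ lie in $L$. Applying the projection to $\sum_ly_l=0$ gives $y_i\in L$, again a contradiction.
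\end{proof}

This completes the proof of Theorem~\ref{main}. Gerasimov's theorem, which also covers bordered relations, has been avoided here rather than reproved. It is natural to ask whether the same left to right elimination can give a short proof of it as well.

\end{document}
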